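# Persistence of Manifolds at Criticality: Corrections to Exponential and Stretched Exponential Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the persistence $P(t)$ of the magnetization of a manifold of co-dimension $D>2$ after a critical quench, within mean-field theory, beyond the leading term of $\ln P(t)$. We prove that the exponential regime $\zeta=(D-2)/2>1$ of Majumdar and Bray splits into three. The exponential carries a stretched exponential factor for $1<\zeta<2$ and a power law factor for $\zeta=2$, and it is pure only for $\zeta>2$. Our formula gives $P(t)$ up to a bounded factor for all $\zeta>3/2$. For every $\zeta>0$, and also in the large $n$ limit of the $O(n)$ model, we reduce $-\ln P(t)$ to a deterministic variational problem with an essentially square root error. For $0<\zeta<1$ this yields the first three terms of the mean-field $\ln P(t)$ explicitly.

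PACS numbers: 05.70.Ln, 05.40.-a, 02.50.Ey

A spin system quenched to its critical point relaxes on all time scales. One probe of this relaxation is the persistence $P(t)$, the probability that an observable keeps its sign up to time $t$ [1]. Majumdar and Bray [2] considered the magnetization of a manifold of co-dimension $D$, which is Gaussian in the thermodynamic limit. They found three forms of decay, selected by $\zeta=(D-2+\eta)/z$: a power law for $\zeta<0$, a stretched exponential for $0<\zeta<1$, and an exponential for $\zeta>1$. The last two rest on bounds of Newell and Rosenblatt [3], which leave open a constant in $\ln P(t)$ and, for $\zeta<1$, a factor $\ln t$.

The leading behavior is now better understood. Improving on Sakagawa [4], Dembo and Mukherjee [5] showed for the mean-field correlator that $-\ln P(t)$ is of order $t^\zeta\ln t$ for $0<\zeta<1$, and equals $bt+o(t)$ for $\zeta>1$. For stationary processes, Feldheim, Feldheim and Mukherjee [6] established the rate $b$ under general spectral conditions. Feldheim, Feldheim and Muirhead [7] recently identified the coefficient of $t^\zeta\ln t$ in the stationary case as a capacity, extending a result for the free field [8]. A second-order term is known for the related static problem of the planar free field [9].

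These dynamical results control only the first term of $\ln P(t)$. How does $P(t)$ itself decay? In particular, do the power law correlations leave any trace once they are integrable? In this Letter we show that they do, all the way up to $\zeta=2$.

Let $c(\tau)\simeq A\tau^{-\zeta}$ be the equilibrium autocorrelation of the manifold magnetization $\psi$, normalized to $c(0)=1$. Let $C(s,s')$ be the mean-field correlator after the quench. For $\zeta>1$ put
$$\sigma^2=2\int_0^\infty c(\tau)\,d\tau,\qquad W(t)=\sigma^2t-\int_0^t\!\!\int_0^tC(s,s')\,ds\,ds' .$$
Thus $W$ is the deficit in the variance of the time-integrated magnetization. Our main result is
$$-\ln P(t)=bt+\tfrac12F^2W(t)+\delta(t),\qquad -K\le\delta(t)\le K\int_0^t(1+s)^{2-2\zeta}ds .\tag{1}$$
Here $b=\gamma(0)>0$ and $F=-\gamma'(0)>0$, where $\gamma(h)$ is the decay rate of the probability that $\psi$ stays above $-h$. Throughout, $K$ denotes a positive constant that may change from line to line, and $\asymp$ means that the ratio is bounded above and below. Evaluating $W$ gives
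$$\begin{aligned}
P(t)&=\exp\left[-bt-\kappa t^{2-\zeta}+O(t^{3-2\zeta})\right], &&1<\zeta<3/2,\\
P(t)&\asymp\exp\left(-bt-\kappa t^{2-\zeta}\right), &&3/2<\zeta<2,\\
P(t)&\asymp t^{-3AF^2/2}\,e^{-bt}, &&\zeta=2,\\
P(t)&\asymp e^{-bt}, &&\zeta>2,
\end{aligned}\tag{2}$$
with $\kappa=AF^2(2-2^{1-\zeta})/[(\zeta-1)(2-\zeta)]$. At $\zeta=3/2$ the first line holds with error $O(\ln t)$. We also show that $\delta(t)\asymp t^{3-2\zeta}$ at late times for $\zeta<3/2$, so the threshold $3/2$ cannot be lowered.

The same method covers every $\zeta>0$. There is a concave function $G$, determined by $c$ alone, such that
$$-\ln P(t)=V(t)+O\!\left(V(t)^{1/2}\ln^3t\right),\qquad V(t)=\sup_{f\ge0}\left\{\int_1^tG(f(s))\,ds-\frac12\int_1^t\!\!\int_1^tf(s)C(s,s')f(s')\,ds\,ds'\right\}.\tag{3}$$
This also holds, with the same $G$, for the $n\to\infty$ correlator of Ref. [2]. Solving the mean-field problem for $0<\zeta<1$, we find
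$$-\ln P(t)=\frac{Q\,t^\zeta}{A}\left[(1-\zeta)\ln t+\tfrac12\ln\ln t+B_0+o(1)\right],\tag{4}$$
$$Q=\frac{\cos^2(\pi\zeta/2)}{\pi^2\zeta^2}\,B\!\left(1+\frac\zeta2,\frac{1-\zeta}2\right),\qquad B_0=1+\ln\!\left(Aw\sqrt{\frac{1-\zeta}{\pi}}\right)-\frac1Q\int_0^1q\ln q .\tag{5}$$
Here $B$ is the Beta function, $w=-c'(0)$, and $q$ is the elementary integral in Eq. (23).

We mention two applications. (i) Co-dimensions $D\ge5$ were all classed as exponential. In fact $\ln P=-bt-(8-2\sqrt2)AF^2\sqrt t+O(\ln t)$ for $D=5$. For $D=6$ there is a power law prefactor, and only for $D\ge7$ is the decay purely exponential. (ii) For $D=3$, Eq. (4) holds with $\zeta=1/2$ and $Q=\Gamma(1/4)^2/\pi^{5/2}$.

Our results are theorems about the Gaussian correlators of Ref. [2], which we take as given. They do not cover $\zeta\le0$ or the Ising model in $d=2,3$. For short-range models $\zeta>1$ requires $d>4$, so mean-field theory is the relevant setting for all of Eq. (2).

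We begin from the mode expansion of the linear Langevin equation,
$$\psi(t)=\int\!\!\int_0^t\sqrt{2\lambda}\,e^{-\lambda(t-r)}\,\xi(d\lambda,dr)+\int\sqrt{\Delta\lambda}\,e^{-\lambda t}\,\xi_0(d\lambda).\tag{6}$$
Here $\lambda$ is the relaxation rate of a mode, and $\Delta\ge0$ measures the random initial condition. The independent white noises $\xi,\xi_0$ have intensities $\rho(d\lambda)dr$ and $\rho(d\lambda)$. With $c(\tau)=\int e^{-\lambda\tau}\rho(d\lambda)$ and $k=-c'$, the correlator is
$$C(s,s')=C_0(s,s')+\Delta k(s+s'),\qquad C_0(s,s')=\int_{|s-s'|}^{s+s'}k(\tau)\,d\tau\ge0 .\tag{7}$$
We assume only that $\rho$ is a probability measure on $(0,\infty)$ with all moments finite, and that $c(\tau)=A\tau^{-\zeta}[1+O(1/\tau)]$. The soft cut-off $a$ of Ref. [2] gives $c=(1+\tau/a^2)^{-\zeta}$, and the lattice interfaces of Refs. [4,5] are included too. Standard Tauberian theorems [10] give $\rho(0,\lambda]\asymp\lambda^\zeta$ for small $\lambda$, and $|c^{(j)}(\tau)|\asymp(1+\tau)^{-\zeta-j}$.

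We define $P(t)={\rm Prob}[\psi>0\text{ on }[1,t]]$. We use the Cameron-Martin formula and the log-concavity of Gaussian measures [11]. We also use Slepian's inequality [12]: for a nonnegative correlator, events of the form "$\psi$ exceeds a given barrier on a given set" are positively correlated. It shows, in particular, that moving the starting time changes $P(t)$ only by a bounded factor.

The first step is to estimate how much the process remembers. For any time $T$, write $\psi(T+s)=Y(s)+Z(s)$, where $Y$ is produced by the noise after $T$. Then $Y$ is independent of the past and has correlator $C_0$. The memory $Z$ has correlator $\int v(\lambda)e^{-\lambda(s+s')}\rho(d\lambda)$ with $v\le1+\Delta\lambda$, so uniformly in $T$
$$\mathbb EZ(s)^2\le K(1+s)^{-\zeta},\qquad\mathbb EZ'(s)^2\le K(1+s)^{-\zeta-2}.\tag{8}$$

Let $\|\cdot\|$ be the Cameron-Martin norm of $Y$ on $[0,\ell]$. If $y(0)=0$, we can shift $Y$ by $y$ by adding $(y'+\lambda y)/(\sqrt{2\lambda}\,\rho(\mathcal B))$ to the noise of the modes in a band $\mathcal B$. For $L\ge1$, the band $[1/(KL),K/L]$ has mass at least $L^{-\zeta}/K$. Therefore
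$$\|y\|^2\le KL^\zeta\int_0^\ell\left(Ly'^2+y^2/L\right)ds\qquad\text{for every }L\ge1.\tag{9}$$
Put $\chi(s)=\max(1-s,0)$ and $Z_*=Z-Z(0)\chi$. Then
$$\mathbb E\|Z_*\|^2\le KR(\ell),\qquad R=1\ \ (\zeta>1),\qquad R=\ln^2(2+\ell)\ \ (\zeta\le1).\tag{10}$$
For $\zeta>1$ this follows from Eqs. (8) and (9) with $L=1$. For $\zeta\le1$, split $Z_*$ by a dyadic partition of unity, and apply Eq. (9) with $L=2^j$ to the piece at $s\sim2^j$. Each of the $O(\ln(2+\ell))$ pieces has bounded mean square norm, and the triangle inequality gives Eq. (10).

We next introduce a free energy that is nearly additive in time, although $\ln P$ is not. Let $X$ be a continuous centered Gaussian process on a compact interval $I$, and let $\mu$ be a finite positive measure on $I$. Write $|\mu|$ for its mass, $(\mu,y)=\int y\,d\mu$, and $\mathcal E(\mu)=\frac12\mathbb E(\mu,X)^2$. We identify densities with measures. Define
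$$e^{-\Psi_X(\mu)}=\sup_h\ \mathbb E\,\omega_\mu(X+h),\qquad\omega_\mu(y)=e^{-(\mu,y)}\,\mathbf 1[y>0\text{ on }I],\tag{11}$$
where $h$ runs over continuous functions. The functional $\Psi_X$ is finite, vanishes at $\mu=0$, and is nondecreasing in both $\mu$ and $I$. By Hölder's inequality it is concave in $\mu$, for continuous mixtures as well as finite ones. Adding an independent process to $X$ cannot decrease it, as one sees by conditioning on that process.

Let $\Phi(h)=-\ln{\rm Prob}[X+h>0\text{ on }I]$. The Cameron-Martin shift by $\mathbb E[X(\mu,X)]$ gives
$$\Psi_X(\mu)-\mathcal E(\mu)=\inf_h\,[\Phi(h)+(\mu,h)].\tag{12}$$
So $\Psi$ is a Legendre transform with the mean-field energy removed, in the spirit of Refs. [13,14]. The function $\Phi$ is convex and nonincreasing. Where it is locally bounded it has a subgradient $-\nu$, with $\nu$ a positive measure. At such a point $h$,
$$\Phi(h)=\max_{\mu\ge0}\,[\Psi_X(\mu)-\mathcal E(\mu)-(\mu,h)],\tag{13}$$
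and the maximum is attained at $\nu$. Physically, $\nu$ is the force exerted by the constraint.

For $X=\psi$ on $[1,t]$ and $h=0$, this force is locally bounded:
$$\nu(J)\le K\qquad\text{for every interval }J\text{ of length at most }1.\tag{14}$$
To see this, let $J'$ be the 1-neighborhood of $J$ in $[1,t]$. Take $-1\le h\le0$, equal to $-1$ on $J$ and to $0$ outside $J'$. The subgradient inequality and Slepian's inequality give
$$\nu(J)\le\Phi(h)-\Phi(0)\le-\ln{\rm Prob}[\psi>1\text{ on }J'].$$
Now write $\psi=Y+Z$, starting half a time unit before $J'$. The process $Y$ exceeds any fixed level on $[1/2,4]$ with positive probability, and $Z$ is bounded there in probability by Eq. (8). This proves Eq. (14). Together with Slepian's inequality, it also shows that $\Phi$ is locally bounded everywhere.

We now prove the near additivity. Denote by $\Psi_\ell$ the functional of $Y$ on $[0,\ell]$. Let $\mu=\mu_1+\mu_2$, where $\mu_1$ lives on an interval $I_1$ ending at $T$ and $\mu_2$ on $I_2=[T,T+\ell]$. We claim that
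$$0\le\Psi_{\psi,I_1\cup I_2}(\mu)-\Psi_{\psi,I_1}(\mu_1)-\Psi_\ell(\mu_2)\le K\left(R(\ell)+\mu_2[T,T+1]\right).\tag{15}$$
The upper bound requires that $\mu$ have no atom at $T$. Both bounds also hold with $I_1$ omitted, and atoms are then allowed.

For the lower bound, condition on the past and absorb $Z$ into $h$. For the upper bound, put $g(h)=\mathbb E\,\omega_{\mu_2}(Y+h)$, and choose $h_*$ with $g(h_*)\ge\frac12\sup g$. The Cameron-Martin formula and the Cauchy-Schwarz inequality give $g(h_*+y)\,g(h_*-y)\ge e^{-\|y\|^2}g(h_*)^2$. Since $g(h_*-y)\le\sup g$, it follows that
$$g(h_*+y+x\chi)\ge\tfrac14\exp\left[-\Psi_\ell(\mu_2)-\|y\|^2-x(\mu_2,\chi)\right],\qquad x\ge0 .$$

Choose $h_1$ on $I_1$ that is optimal in Eq. (11) up to a factor 2, and reweight the past by the log-concave factor $\omega_{\mu_1}(\psi+h_1)$. By the Brascamp-Lieb inequality [15], a log-concave reweighting of a Gaussian measure does not increase the variance of any linear functional. (The finite-dimensional statement extends by conditioning on finitely many noise coordinates, which preserves log-concavity.) Let $m$ and $m_*$ be the reweighted means of $Z$ and $Z_*$. Summing variances over an orthonormal basis and using Eq. (10), we find that with reweighted probability at least $1/2$,
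$$|Z(0)-m(0)|\le K,\qquad\|Z_*-m_*\|^2\le KR(\ell).$$
Taking $h_2=h_*-m+K\chi$ on $I_2$ now gives the upper bound. To join $h_1$ and $h_2$ continuously, raise the lower of the two in a small neighborhood of $T$. In the absence of an atom the cost of this tends to zero, which completes the proof of Eq. (15).

Equation (15) applies to $Y$ itself, since $Y$ is the case $\Delta=0$. For a constant density $f$, therefore, $\Psi_\ell(f)$ is superadditive in $\ell$, and we may define
$$G(f)=\lim_{\ell\to\infty}\Psi_\ell(f)/\ell .$$
This function obeys
$$\Psi_\ell(f)\ge\ell G(f)-K\left[R(\ell)+f\min(1,\ell)\right],\qquad\Psi_\ell(\mu)\le\ell\,G(|\mu|/\ell)\quad\text{for every }\mu.\tag{16}$$

The first inequality follows by gluing many blocks of length $\ell$. For the second we average over translations; smoothing by convexity is also used in Refs. [6,7]. Place $n$ consecutive copies of $\mu$ inside $[0,(n+1)\ell]$, starting at $x\in[0,\ell)$. By Eq. (15) the resulting measure has $\Psi\ge n\Psi_\ell(\mu)$. Its average over $x$ has density at most $|\mu|/\ell$. Concavity and monotonicity give $\Psi_{(n+1)\ell}(|\mu|/\ell)\ge n\Psi_\ell(\mu)$, and we let $n\to\infty$.

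The function $G$ is concave and nondecreasing, and Eq. (16) gives $G(0+)=G(0)=0$. Hence $\ell G(m/\ell)$ is nondecreasing in $\ell$, and $G(f)\le G(1)(1+f)$. Also $G(1)\ge\Psi_1(1)>0$, because $\int_0^1Y$ is a nondegenerate Gaussian variable.

We first treat $\zeta>1$, where $R=1$. Define
$$b=\max_{f\ge0}\left[G(f)-\tfrac12\sigma^2f^2\right].\tag{17}$$
By strict concavity there is a unique maximizer $F$. Since $G(f)\ge fG(1)$ for $f\le1$, both $b$ and $F$ are positive. Inserting a constant density $f$ in Eq. (13), and using Eqs. (15), (16) and $C\ge0$, we obtain
$$-\ln P(t)\ge t\left[G(f)-\tfrac12\sigma^2f^2\right]+\tfrac12f^2W(t)-K(1+f).\tag{18}$$
The choice $f=F$ is the lower bound in Eq. (1).

For the upper bound we take $\mu=\nu$ in Eq. (13). Equations (14)–(16) give $\Psi_\psi(\nu)\le tG(|\nu|/t)+K$. By Eq. (17), $G$ lies below the line through $(F,G(F))$ with slope $\sigma^2F$. Thus
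$$-\ln P(t)\le bt-\tfrac12\sigma^2F^2t+\sigma^2F|\nu|-\mathcal E(\nu)+K .$$
Let $\mu_0$ have density $F$ on $[0,t]$, and put $r(s)=\sigma^2-\int_0^tC(s,s')ds'$, so that $\int_0^tr=W$. Completing the square, we find
$$-\ln P(t)\le bt+\tfrac12F^2W+\left[F(\nu-\mu_0,r)-\mathcal E(\nu-\mu_0)\right]+K .\tag{19}$$

Replacing $r$ by $r_*=(1-\chi)r$ changes the bracket by $O(1)$, since $\nu$ lives on $[1,t]$. As $C-C_0$ is positive semidefinite, the bracket is then at most $\frac12F^2\|r_*\|^2$. From Eq. (7),
$$r(s)=\int_s^\infty c+\int_{t-s}^\infty c+\int_s^{s+t}c-\Delta\,[c(s)-c(s+t)] .$$
Hence $|r|+|r'|\le K[(1+s)^{1-\zeta}+(1+t-s)^{1-\zeta}]$. Equation (9) with $L=1$ gives $\|r_*\|^2\le K\int_0^t(1+s)^{2-2\zeta}ds$, which proves Eq. (1).

Repeating the argument with a constant $h$ in Eq. (13) gives $\gamma(h)=\max_{f\ge0}[G(f)-\frac12\sigma^2f^2-hf]$. The maximizer is unique, so $\gamma$ is differentiable and $\gamma'(0)=-F$, as stated. To obtain Eq. (2), note that
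$$W(t)=2\int_0^\infty\min(\tau,t)\,c(\tau)\,d\tau+\int_0^{2t}\min(\tau,2t-\tau)\,c(\tau)\,d\tau+O(1).$$
Up to bounded terms, this equals $A(4-2^{2-\zeta})t^{2-\zeta}/[(\zeta-1)(2-\zeta)]$ for $\zeta<2$, $3A\ln t$ for $\zeta=2$, and zero for $\zeta>2$.

The proof applies equally to a start from equilibrium, where $C=c$ and only the first integral in $W$ is present. For $1<\zeta\le2$ the quench therefore enhances the correction by the universal factor $2-2^{1-\zeta}$.

To see that the error in Eq. (1) is sharp, we use Ehrhard's inequality [16]. It implies that $\mathcal N^{-1}({\rm Prob}[\psi+h>0\text{ on }[1,t]])$ is concave in the constant $h$, where $\mathcal N$ is the normal distribution function. Dividing by $\sqrt t$ and letting $t\to\infty$ shows that $\sqrt\gamma$ is convex. Hence $\gamma(h)\ge b\,[\max(0,1-Fh/2b)]^2$, and for $f>0$
$$G(f)-\tfrac12\sigma^2f^2=\inf_h[\gamma(h)+hf]\ge b-b\,(f/F-1)^2 .$$
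Taking $f=F(1+F^2W/2bt)$ in Eq. (18) gives $\delta(t)\ge F^4W^2/(4bt)-K$. For $\zeta<3/2$ this grows as $t^{3-2\zeta}$.

We now allow any $\zeta>0$ and derive Eq. (3). Three elementary observations are needed.

(a) Since $k$ decreases and $|\tau k'|\le Kk$, Eq. (7) gives, for $\vartheta\ge1$,
$$\vartheta^{-K}C(s,s')\le C(\vartheta s,\vartheta s')\le\vartheta\,C(s,s').\tag{20}$$

(b) For $\beta\le1$, multiplying a measure by $\beta$ multiplies $\mathcal E$ by $\beta^2$, but multiplies $\Psi$ and $\int G$ by at least $\beta$. So changing the coefficient of either term in Eq. (3), or in Eq. (13) with $h=0$, by a factor $\vartheta^{\pm1}$ changes the supremum by at most a factor $\vartheta^{2}$.

(c) In Eq. (3) we may assume that $f$ has mass at most $K$ in each unit interval. Indeed, deleting a mass $m$ from such an interval loses at most $G(1)(1+m)$ in the first term. It gains at least $\frac12m^2\int_1^2k$ in the second.

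Fix $0<\epsilon\le1$ and $\theta=e^\epsilon$. For $x\in[0,\epsilon)$, divide time into blocks $I_j=[e^x\theta^j,e^x\theta^{j+1}]$. At most $K\epsilon^{-1}\ln t$ of them meet $[1,\theta^2t]$, and each has $R\le K\ln^2t$. Put $\varrho=K\epsilon^{-1}\ln^3t$.

For $\mu$ on $[1,t]$, let $\mu_x$ be the density obtained by spreading the mass of each block uniformly over the next block. Let $\bar\mu$ be the average of $\mu_x$ over $x$. By scale invariance, $\bar\mu$ is a mixture of dilates of $\mu$ by factors in $[1,\theta^2]$. Convexity of $\mathcal E$ and Eq. (20) then give $\mathcal E(\bar\mu)\le\theta^2\mathcal E(\mu)$.

For almost every $x$ the block endpoints are not atoms of $\nu$. Since the blocks grow in length, Eqs. (14)–(16) give $\Psi_\psi(\nu)\le\int G(\nu_x)+\varrho$. Averaging over $x$, we obtain $\Psi_\psi(\nu)\le\int G(\bar\nu)+\varrho$.

Conversely, let $f$ be as in (c). The value $f_j$ of $f_x$ on $I_j$ satisfies $f_j\min(1,|I_j|)\le K$. Equations (15) and (16), followed by Jensen's inequality, give
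$$\Psi_\psi(f_x)\ge\int G(f_x)-\varrho\ge\int G(f)-\varrho$$
on $[1,\theta^2t]$. By concavity $\Psi_\psi(\bar f)$ obeys the same lower bound. Using Eq. (13) and (b), we conclude that
$$-\ln P(t)\le\theta^KV(\theta^2t)+\varrho,\qquad-\ln P(\theta^2t)\ge\theta^{-K}V(t)-\varrho .\tag{21}$$

Finally, take $f$ on $[1,\theta^2t]$ as in (c). Delete its part on $[1,\theta^2]$, at bounded cost, and replace it by $\theta^2f(\theta^2s)$. Equation (20) and (b) show that $V(\theta^2t)\le\theta^K[V(t)+K]$. Hence $|\ln P+V|\le K\epsilon V+\varrho$, and the choice $\epsilon=\min(1,V^{-1/2})$ proves Eq. (3).

The $n\to\infty$ limit for $2<d\le4$ needs little change. Its correlator [2] is
$$C(s,s')=2(ss')^{\alpha}\int_0^{\min(s,s')}r^{-2\alpha}\,k(s+s'-2r)\,dr,\qquad\alpha=(4-d)/4<1/2 .$$
This corresponds to Eq. (6) with $\Delta=0$ and an extra factor $(t/r)^\alpha$. We have $C\ge C_0$, and Eq. (20) still holds.

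On a block starting at $T$, write $\psi(T+s)=(1+s/T)^\alpha[\tilde Y(s)+Z(s)]$. The memory has $v=2\lambda\int_0^T(T/r)^{2\alpha}e^{-2\lambda(T-r)}dr\le K$, so Eq. (8) holds. The correlator of $\tilde Y$ lies between $\theta^{-2\alpha}C_0$ and $C_0$ as a quadratic form. The prefactor can be absorbed into $\mu$. By monotonicity and concavity, Eq. (15) therefore holds with $\Psi_\ell$ multiplied by a factor between $\theta^{-\alpha}$ and $\theta^\alpha$. The proof of Eq. (14) is unchanged, and (b) absorbs the new factors. This gives Eq. (21), and hence Eq. (3).

It remains to evaluate the mean-field $V(t)$ for $0<\zeta<1$. The optimal force is now small, so we need $G$ near the origin. We claim that, as $u\to\infty$,
$$\Lambda(u)\equiv\sup_{f\ge0}[G(f)-uf]=[1+o(1)]\,p(u),\qquad p(u)=\frac{wu}{\sqrt{2\pi}}\,e^{-u^2/2}.\tag{22}$$
Let $X=Y+Z$ be the equilibrium process, for which $v=1$. We use Pickands' theorem [17], which applies because $c(\tau)=1-w\tau+o(\tau)$ at the origin and $c(\tau)\ln\tau\to0$ at infinity. It states that ${\rm Prob}[X>-u\text{ on }[0,\ell]]\to e^{-1}$ when $u\to\infty$ and $\ell p(u)\to1$.

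For the lower bound take $\ell=1/p(u)$. Equations (13) and (16) give $\ell\Lambda(u)\ge-\ln{\rm Prob}[Y>-u\text{ on }[0,\ell]]$. By Eq. (8), $\sup_{s\ge\sqrt\ell}|Z|\le\int_{\sqrt\ell}^\infty|Z'|\le u^{-2}$ with probability tending to one. Applying Pickands' theorem at level $u+u^{-2}$ on $[\sqrt\ell,\ell]$, we get $\ell\Lambda(u)\ge1-o(1)$.

For the upper bound take $\ell=u^5/p(u)$, so that $R(\ell)=O(u^4)$, and let $f\le u^2p(u)$. Equation (12) gives
$$\Psi_\ell(f)\le\Psi_X(f)\le-\ln{\rm Prob}[X>-u\text{ on }[0,\ell]]+uf\ell+Kf^2\ell^{2-\zeta}.$$
The first term is at most $[1+o(1)]u^5$, by Slepian's inequality and Pickands' theorem. The last term tends to zero. Equation (16) then yields $G(f)-uf\le[1+o(1)]p(u)$ for these $f$. The same estimate with $u$ replaced by $u-1/u$ shows that $G(f)-uf<0$ at $f=u^2p(u)$. By concavity it stays negative for larger $f$, and Eq. (22) follows.

Inverting the Legendre transform, we obtain $G(f)=f\,[u_f+(1+o(1))/u_f]$ as $f\to0$, where $u_f$ is the large root of $u\,p(u)=f$.

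On the scale $t$ the correlator becomes $At^{-\zeta}S(x,y)$, with $S=|x-y|^{-\zeta}-(x+y)^{-\zeta}$. The solution of $\int_0^1S(x,y)q(y)dy=1$ on $0<x<1$ is
$$q(y)=-\zeta Q\,\frac{d}{dy}\int_y^1(r^2-y^2)^{(\zeta-1)/2}dr=\zeta Qy\left[(1-y^2)^{(\zeta-1)/2}+\int_0^{\sqrt{1-y^2}}\frac{r^\zeta\,dr}{(r^2+y^2)^{3/2}}\right].\tag{23}$$
To verify this, put $\beta=(1+\zeta)/2$ and use a factorization of Copson's type [18],
$$S(x,y)=\frac{4\zeta}{B(1+\zeta/2,1-\beta)}\int_0^{\min(x,y)}\frac{r^{1+\zeta}\,dr}{(x^2-r^2)^\beta(y^2-r^2)^\beta}.$$
This identity is checked by expanding both sides in $x/y<1$. Abel's inversion formula gives $\int_r^1(y^2-r^2)^{-\beta}q(y)dy=\pi\zeta Q/(2r\sin\pi\beta)$. The remaining integral is $\int_0^xr^\zeta(x^2-r^2)^{-\beta}dr=\pi/(2\sin\pi\beta)$, and the value of $Q$ in Eq. (5) makes the product equal to one. Equation (23) also shows that $\int_0^1q=Q$ and $q(y)\asymp y^{\zeta-1}(1-y)^{(\zeta-1)/2}$.

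Put $f_0(s)=A^{-1}t^{\zeta-1}q(s/t)$ on $[1,t]$. We have $|C(s,s')-AS(s,s')|\le K\min(\tau^{-\zeta},\tau^{-\zeta-1})$, where $\tau=|s-s'|$. Integrating against $f_0$, and noting that the omitted interval $[0,1]$ contributes $O(s^{-\zeta-1})$, we find for some $\epsilon'>0$
$$|Cf_0(s)-1|\le Ks^{(\zeta-1)/2},\qquad2\mathcal E(f_0)=Qt^\zeta/A+O(t^{\zeta-\epsilon'}).\tag{24}$$
Let $u$ be the large root of $p(u)=t^{\zeta-1}/A$. We shall show that
$$V(t)=\frac{t^\zeta}{A}\left[\tfrac12Qu^2+\int_0^1q\,(1-\ln q)+o(1)\right].\tag{25}$$

For the lower bound choose $f=uf_0=u\,p(u)\,q(s/t)$. At fixed $s/t$ we have $u_f^2=u^2-2\ln q+o(1)$, and hence $u[G(f)/f-u]\to1-\ln q$. Where $q\le t^{(1-\zeta)/2}$, this quantity is bounded by $K(1+|\ln q|)$, so dominated convergence applies. The remaining set carries a fraction of the mass of $f_0$ that vanishes as a power of $t$, and there we use $G\ge0$. Together with Eq. (24), this gives the lower bound.

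For the upper bound fix a smooth $\varphi$ of compact support in $(0,1)$. Put $\varphi_t(s)=\varphi(s/t)$ and $g=uCf_0+\varphi_t/u$, and let $f$ be as in (c). On $s\le t^{\zeta/2}$ we have $g\ge0$ and $\int G(f)=O(t^{\zeta/2})$. Elsewhere we use $G(f)\le\Lambda(g)+gf$, where $\Lambda(g)=p(u)[e^{-\varphi_t}+o(1)]$ by Eqs. (22) and (24). Completing the square once more,
$$(f,g)-\mathcal E(f)\le u^2\mathcal E(f_0)+(f_0,\varphi_t)+\frac{\|\varphi_t\|^2}{2u^2}.$$
The last term is $O(t^\zeta/u^2)$, by Eq. (9) with $L=t$. Therefore
$$V(t)\le\frac{t^\zeta}{A}\left[\tfrac12Qu^2+\int_0^1\left(e^{-\varphi}+q\varphi\right)+o(1)\right].$$
Letting $\varphi$ tend to $-\ln q$ proves Eq. (25).

The definition of $u$ gives
$$\tfrac12u^2=(1-\zeta)\ln t+\tfrac12\ln\ln t+\ln\left(Aw\sqrt{(1-\zeta)/\pi}\right)+o(1).$$
The error in Eq. (3) is $o(t^\zeta)$, so Eqs. (4) and (5) follow.

To conclude, once the mean-field energy of the constraining force is removed, the persistence problem becomes nearly additive in time. For $\zeta>1$ the correction to exponential decay is then set by the correlations that are missing at the two ends of the time interval. It diverges precisely when $\int\tau\,c(\tau)\,d\tau$ does, much as in the infrared problem of Nelson's model [19]. The decay is consequently a pure exponential only for $\zeta>2$. For $0<\zeta<1$ the same principle fixes $\ln P(t)$ up to $o(t^\zeta)$. The limits of the bounded factors in Eq. (2), and the precise logarithmic term at $\zeta=3/2$, remain open.

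---

[1] A. J. Bray, S. N. Majumdar and G. Schehr, Adv. Phys. **62**, 225 (2013).

[2] S. N. Majumdar and A. J. Bray, Phys. Rev. Lett. **91**, 030602 (2003); cond-mat/0302537.

[3] G. F. Newell and M. Rosenblatt, Ann. Math. Stat. **33**, 1306 (1962).

[4] H. Sakagawa, Adv. Appl. Probab. **47**, 146 (2015).

[5] A. Dembo and S. Mukherjee, Probab. Theory Relat. Fields **169**, 1007 (2017).

[6] N. Feldheim, O. Feldheim and S. Mukherjee, arXiv:2112.04820.

[7] N. Feldheim, O. Feldheim and S. Muirhead, arXiv:2605.20587.

[8] E. Bolthausen, J.-D. Deuschel and O. Zeitouni, Commun. Math. Phys. **170**, 417 (1995).

[9] M. Fels, O. Louidor and T. Wu, arXiv:2601.13738.

[10] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Sec. 1.7.

[11] V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).

[12] D. Slepian, Bell Syst. Tech. J. **41**, 463 (1962).

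[13] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[14] T. Plefka, J. Phys. A **15**, 1971 (1982).

[15] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[16] A. Ehrhard, Math. Scand. **53**, 281 (1983).

[17] J. Pickands III, Trans. Am. Math. Soc. **145**, 51 (1969); M. R. Leadbetter, G. Lindgren and H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes* (Springer, 1983), Chap. 12.

[18] E. T. Copson, Proc. Edinburgh Math. Soc. **8**, 14 (1947).

[19] J. Lőrinczi, R. A. Minlos and H. Spohn, Ann. Henri Poincaré **3**, 269 (2002).
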